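\documentclass[a4paper,12pt,reqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\Bk}{\B^{\mathrm{kin}}}
\newcommand{\Bd}{\B^{\mathrm{dyn}}}
\newcommand{\Bb}{\B^{\bullet}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Cc}{C_0^\infty}
\DeclareMathOperator{\rce}{rce}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of dynamical locality for the scalar field and its
Wick polynomials at every coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
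\maketitle

\begin{abstract}
We give a short proof of Ferguson's theorems on the dynamical locality of the
nonminimally coupled scalar field and of its enlarged algebra of Wick
polynomials. One argument covers both theories, and it computes the relative
Cauchy evolution only on linear fields. It shows that each theory is
dynamically local exactly when the mass and the curvature coupling are not both
zero. For Wick polynomials this adds all the couplings left open by Ferguson,
including the massless conformally coupled case.
\end{abstract}

\section{Introduction}

Algebraic quantum field theory describes a model by saying which observables
belong to which region of spacetime. In the locally covariant framework of
Brunetti, Fredenhagen and Verch \cite{bfv}, a model is a functor from spacetimes
to algebras, and the observables of a region are found by applying the functor
to that region. Fewster and Verch \cite{fv1} proposed a second way to localise
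an observable, by asking which changes of the metric leave it unaffected. They
called a theory \emph{dynamically local} when the two answers agree, and showed
that this condition excludes certain theories whose physical content varies from
one spacetime to another.

The basic test case is the scalar field with mass $m\ge0$ and curvature coupling
$\xi\in\mathbb R$. It gives two theories: the algebra $\A$ generated by the
smeared field, and the enlarged algebra $\W$ of Wick polynomials. For $\xi=0$,
Fewster and Verch \cite{fv2} showed that $\A$ is dynamically local if and only
if $m>0$. Ferguson \cite{ferguson} proved that $\A$ is dynamically local for all
$\xi\ne0$ and $m\geq0$, that $\W$ is dynamically local for $m>0$ with minimal or
conformal coupling, and that $\W$ fails the condition for $m=\xi=0$. His thesis
\cite{thesis} covers the same cases, and we know of no other proof of these
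results. The proof in \cite{ferguson} computes the relative Cauchy evolution of
a general element of $\W$. It must therefore follow the change of normal
ordering caused by a metric perturbation, and then show that the resulting
correction terms vanish, using a description of the kernel of the tensor powers
of the causal propagator. The three positive cases each need their own analysis
of the stress-energy tensor.

We will prove that $\A$ and $\W$ are dynamically local if and only if
$(m,\xi)\ne(0,0)$, in every dimension $d\ge2$. This contains all the results
just listed. The proof has three steps.
\begin{enumerate}
\item Repeated commutators with a linear field turn the top-degree part of an
observable into a number. So if the observable is fixed by the relative Cauchy
evolution, its top-degree part is fixed by the \emph{classical} evolution.
\item Classical invariance gives one ordinary differential equation along each
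null geodesic. Counting orders of vanishing in this equation localises the
top-degree part.
\item We subtract that part and use induction on the degree.
\end{enumerate}
Steps 1 and 3 remove the need to compare normal orderings, to compute the
evolution on $\W$, or to describe the kernel mentioned above. Step 2 works in
the same way for all $\xi\ne0$, for any mass, and for both theories.

Several ingredients are borrowed. The relation between relative Cauchy evolution
and the stress-energy tensor is from \cite{bfv,fv2}, and the counterexample for
$m=\xi=0$ is from \cite{fv2,ferguson}. Ferguson contracts the stress-energy
tensor with a null vector in his treatment of $\A$, and he works downwards from
the top degree in his treatment of $\W$. Lowering the degree by commutators with
the field is a familiar device, used for instance by Hollands and Wald
\cite{hw}. The cut-off argument of Lemma~\ref{lem:move} goes back to Dimock
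\cite{dimock}; see also \cite{cf,fv2,ferguson}. What we add is the reduction in
steps 1 and 3, and the count of orders in Lemma~\ref{lem:ode}. We take the
definitions of the two theories from the literature, along with standard facts
about wave equations and causal structure. No lemma of \cite{ferguson} is used
in the argument.

\section{Local covariance and dynamical locality}

The objects of $\Loc$ are the oriented, time-oriented, globally hyperbolic
spacetimes $M$ of dimension $d\ge2$ with finitely many components and metric $g$
of signature $+-\cdots-$. Its arrows are the isometric embeddings that preserve
both orientations and have causally convex image. The category $\Alg$ consists
of unital $*$-algebras and injective unital $*$-homomorphisms.

For compact $K\subset M$ the sets $J^\pm(K)$ are closed and
$J^+(K)\cap J^-(K)$ is compact. We write $J(K)=J^+(K)\cup J^-(K)$ and
$K^\perp=M\setminus J(K)$. Let $\OO(M)$ be the set of nonempty, open, causally
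convex subsets of $M$ with finitely many components. Each $O\in\OO(M)$ is a
spacetime in its own right. If $\Sigma$ is a spacelike Cauchy surface of $O$,
then $\Sigma$ is acausal in $M$, and for compact $L\subset O$
\begin{equation}\label{eq:shadow}
 S=J(L)\cap\Sigma\ \text{ is compact},\qquad J(L)\subset J(S).
\end{equation}
The inclusion holds because each inextendible causal curve through $L$ meets
$\Sigma$. See \cite{oneill,bgp} for these facts.

\subsection{Locally covariant theories}

A \emph{theory} is a functor $\B:\Loc\to\Alg$. It obeys the \emph{timeslice
axiom} if $\B(\psi)$ is an isomorphism whenever the image of $\psi$ contains a
Cauchy surface. For open $U\subset M$, let $H(M;U)$ be the set of real symmetric
tensor fields $h$, compactly supported in $U$, for which $g+h$ defines a
globally hyperbolic spacetime $M[h]$. Every real symmetric $h$ compactly
supported in $U$ has $\lambda h\in H(M;U)$ for small $\lambda$ \cite[\S2]{fv2}.

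The regions $M^\pm=M\setminus J^\mp(\supp h)$ have inclusions
$\iota^\pm:M^\pm\to M$ and $\jmath^\pm:M^\pm\to M[h]$, which are arrows whose
images contain Cauchy surfaces \cite[\S3.4]{fv1}. For a theory obeying the
timeslice axiom, the \emph{relative Cauchy evolution} is the automorphism
\begin{equation}\label{eq:rce}
 \rce[h]=\B(\iota^-)\,\B(\jmath^-)^{-1}\,\B(\jmath^+)\,\B(\iota^+)^{-1}
\end{equation}
of $\B(M)$.

\subsection{Dynamical locality}

The \emph{kinematic algebra} $\Bk(M;O)$ of $O\in\OO(M)$ is the image of $\B(O)$
in $\B(M)$. For compact $K\subset M$, put
\[
 \Bb(M;K)=\{W\in\B(M):\rce[h]W=W\text{ for all }h\in H(M;K^\perp)\}.
\]
Clearly $\Bb(M;K)\subset\Bb(M;L)$ whenever $J(K)\subset J(L)$.

A \emph{diamond} is the domain of dependence $D(B)$ of an open coordinate ball
$B$, with closure inside its chart, in a spacelike Cauchy surface of $M$. We
call $B$ its base. A \emph{multi-diamond} is a finite union of causally disjoint
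diamonds. Let $\K(M;O)$ be the set of compact subsets of multi-diamonds whose
bases lie in $O$.\footnote{One may also require these compact sets to lie in
$O$, and diamonds to be relatively compact. The proofs are unchanged, since
Lemma~\ref{lem:easy} uses only subsets of $O$ and arbitrarily small diamonds.}
The \emph{dynamical algebra} $\Bd(M;O)$ is generated by the algebras $\Bb(M;K)$
with $K\in\K(M;O)$. The theory is \emph{dynamically local} if
$\Bk(M;O)=\Bd(M;O)$ for all $M$ and all $O\in\OO(M)$.

For a compact subset $K$ of a diamond $D(B)$, the set $J(K)$ meets the Cauchy
surface of the diamond only within $B$. Applying \eqref{eq:shadow} to each
diamond of a multi-diamond, we find that
\begin{equation}\label{eq:base}
 \text{each }K\in\K(M;O)\text{ has }J(K)\subset J(S)
 \text{ for some compact }S\subset O.
\end{equation}

\section{The Klein--Gordon field and its Wick polynomials}

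\subsection{The Klein--Gordon theory}

Let $P=\Box+\xi R+m^2$. We use the curvature convention of \cite{ferguson}; the
opposite one only changes the sign of $\xi$. Let $E^+$ and $E^-$ be the retarded
and advanced Green operators, acting on compactly supported distributions, and
let $E=E^--E^+$. The following facts are in \cite[Ch.~3]{bgp}. The operator $E$
is antisymmetric, $PE=0$, and $\supp E^\pm f\subset J^\pm(\supp f)$. The space
$\Sol(M)=E\Cc(M)$ consists of the complex solutions with smooth, compactly
supported Cauchy data. Finally,
\begin{equation}\label{eq:green}
 E^\pm Pv=v
\end{equation}
for every distribution $v$ such that $Pv$ has compact support and
$\supp v\subset J^\pm(L)$ for some compact $L$.

Let $\F^n(M)$ be the space of symmetric finite sums of products
$f_1\otimes\cdots\otimes f_n$ of test functions, with $\F^0(M)=\mathbb C$. A
kernel $t\in\F^n(M)$ defines the functional
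$t[\phi]=\langle t,\phi^{\otimes n}\rangle$, and we write $[t]$ for its
restriction to $\Sol(M)$. By polarisation, $[t]=[t']$ if and only if
$E^{\otimes n}t=E^{\otimes n}t'$. The algebra $\A(M)$ consists of the finite
sums $\sum_n[t_n]$. Its product is induced by
\begin{equation}\label{eq:star}
 (T\star T')[\phi]=\sum_{k\ge0}\frac{i^k}{2^kk!}
 \big\langle T^{(k)}[\phi]\otimes T'^{(k)}[\phi],\,E^{\otimes k}\big\rangle ,
\end{equation}
where $T^{(k)}$ is the $k$th functional derivative and each factor $E$ joins an
argument of $T^{(k)}$ to one of $T'^{(k)}$. The involution conjugates kernels,
and arrows act by pushing kernels forward.

\subsection{The theory of Wick polynomials}

The theory $\W$ is defined in the same way, with two changes \cite{hw,bf,cf}.
First, $\F^n(M)$ is replaced by the larger space $\T^n(M)$ of compactly
supported symmetric distributions on $M^n$ satisfying the \emph{wavefront
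condition}: at no point $(x_1,k_1;\dots;x_n,k_n)$ of the wavefront set do all
the $k_j$ lie in the closed future cone, or all in the closed past cone. Second,
$E$ is replaced in \eqref{eq:star} by $E+2iw$, where $w$ is a symmetric
bisolution of Hadamard type. The algebras for different $w$ are identified by
canonical isomorphisms that fix the elements of degree at most one. An arrow
$\psi$ pushes kernels forward, with $w$ used on its target and $\psi^*w$ on its
source. We fix one $w$ on $M$ throughout.

Two standard microlocal facts will be needed.
\begin{enumerate}
\item[(M1)] Applying $E$ in one argument of a compactly supported distribution
preserves the wavefront condition \cite[proof of Prop.~1]{cf}. So do
differential operators and multiplication by smooth functions.
\item[(M2)] For $t\in\T^N(M)$ with $N\geq1$ and $\phi\in\Sol(M)$, the solution
\begin{equation}\label{eq:u}
 u_\phi=E\big(t(\,\cdot\,,\phi,\dots,\phi)\big)
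\end{equation}
is smooth. Indeed, $t(\,\cdot\,,\phi,\dots,\phi)$ has no causal covectors in its
wavefront set, whereas that of $E$ consists of pairs of nonzero null covectors;
apply \cite[Thms.~8.2.12, 8.2.13]{hormander}.
\end{enumerate}
The same holds for $t(\,\cdot\,,\phi_2,\dots,\phi_N)$, so $u_{\phi+z\psi}$ is a
polynomial in $z$ of degree less than $N$ with smooth coefficients.

From now on $\B$ is either $\A$ or $\W$, and a \emph{kernel} is an element of
$\F^n(M)$ or $\T^n(M)$ accordingly. By construction, $\Bk(M;O)$ is spanned by
the unit and the elements $[t]$ with $\supp t\subset O^n$. The linear fields are
$\Phi(f)=[f]$ for $f\in\Cc(M)$. As $w$ is symmetric, it cancels from a
commutator with $\Phi(f)$, and in both theories \eqref{eq:star} gives
\begin{equation}\label{eq:comm}
 [W,\Phi(f)][\phi]=i\,\frac{d}{dz}W[\phi+zEf]\Big|_{z=0}.
\end{equation}

\section{The timeslice axiom and relative Cauchy evolution}

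\subsection{Moving the support of a kernel}

Both theories obey the timeslice axiom \cite{bfv,cf}. We need a local version of
the usual argument.

\begin{lemma}\label{lem:move}
Let $K$ be compact and let $V$ be an open set containing $J^+(K)\cap J^-(K)$. If
a kernel $t$ of degree $n\geq1$ has $\supp E^{\otimes n}t\subset J(K)^n$, then
$[t]=[t']$ for a kernel $t'$ supported in $V^n$.
\end{lemma}

\begin{proof}
Take $\eta\in\Cc(V)$ equal to $1$ on an open set
$V_0\supset J^+(K)\cap J^-(K)$. The closed sets $J^\pm(K)\setminus V_0$ are
disjoint, so there is a smooth $\chi$ equal to $1$ near $J^-(K)\setminus V_0$
and to $0$ near $J^+(K)\setminus V_0$.

Let $u$ be a distributional solution supported in $J(K)$. Then $P\chi u$ is
supported in $V_0$, so it equals $\eta P\chi u$. The supports of $\chi u$ and
$(1-\chi)u$ lie in $J^-(K\cup\supp\eta)$ and $J^+(K\cup\supp\eta)$ respectively.
By \eqref{eq:green}, $\chi u=E^-P\chi u$ and $(1-\chi)u=-E^+P\chi u$. Adding
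these gives $E\eta P\chi u=u$.

Now put $t'=(\eta P\chi E)^{\otimes n}t$. This is supported in $V^n$. It is a
kernel, evidently for $\A$ and by (M1) for $\W$. Smearing $E^{\otimes n}t$ in
all arguments but one gives a solution supported in $J(K)$, so the previous
paragraph applies in each argument. Hence $E^{\otimes n}t'=E^{\otimes n}t$.
\end{proof}

\subsection{Relative Cauchy evolution}

\begin{lemma}\label{lem:fixed}
If $L$ is compact and the kernel $t$ is supported in $L^n$, then
$[t]\in\Bb(M;L)$.
\end{lemma}

\begin{proof}
Let $h\in H(M;L^\perp)$. Then $L$ lies in the open, causally convex set
$M^+\cap M^-$. The components of this set that meet $L$ form a region
$V\in\OO(M)$, and $[t]$ is the image of some $W_0\in\B(V)$. By functoriality,
the four maps in \eqref{eq:rce} carry the image of $W_0$ in each algebra to its
image in the next. So their composite fixes $[t]$.
\end{proof}

We recall the classical evolution \cite{bfv,fv2}. Let $P_h$ and $E_h$ be the
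operators of $M[h]$. For $\phi\in\Sol(M)$, let $\phi_h$ be the $P_h$-solution
that agrees with $\phi$ on $M^+$, and let $r_h\phi$ be the $P$-solution that
agrees with $\phi_h$ on $M^-$. Then
\begin{equation}\label{eq:linear}
 \rce[h]\Phi(f)=\Phi(f'),\qquad\text{where } Ef'=r_hEf .
\end{equation}
To see this, note that $\Phi(f)$ depends only on $Ef$, so we may take $f$
supported in $M^+$. Then $\phi=Ef$ has $\phi_h=E_hf$. Write this as $E_hf'$ with
$f'$ supported in $M^-$. The maps in \eqref{eq:rce} take $\Phi(f)$ to
$\Phi(f')$, and $Ef'$ agrees with $\phi_h$ on $M^-$.

Equation \eqref{eq:linear} is the only formula for $\rce[h]$ that we need.

\begin{lemma}\label{lem:top}
If $W=\sum_{n=0}^N[t_n]$ is fixed by $\rce[h]$, then $t_N[r_h\phi]=t_N[\phi]$
for all $\phi\in\Sol(M)$.
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, the $N$-fold commutator of $W$ with $\Phi(f)$ is
\[
 [\cdots[W,\Phi(f)],\cdots,\Phi(f)]=i^NN!\;t_N[Ef]\,\mathbf 1 .
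\]
Apply $\rce[h]$. The right side is unchanged, while on the left $W$ is unchanged
and $f$ becomes $f'$. Hence $t_N[Ef']=t_N[Ef]$.
\end{proof}

We will differentiate this identity only in trace-free directions. The next
lemma is the usual variation that defines the stress-energy tensor, and it is
proved in the appendix.

\begin{lemma}\label{lem:var}
Let $t\in\T^N(M)$ with $N\geq1$, and let $h$ be real, symmetric, trace-free and
compactly supported. For $\phi\in\Sol(M)$, with $u_\phi$ as in \eqref{eq:u},
\[
 \frac{d}{d\lambda}\,t[r_{\lambda h}\phi]\Big|_{\lambda=0}
 =N\int_M h^{ab}\Big(\nabla_au_\phi\nabla_b\phi
   -\xi(\nabla_a\nabla_b+R_{ab})(u_\phi\phi)\Big)\,d\mathrm{vol}.
\]
\end{lemma}

\section{Dynamical locality}

\subsection{Invariants of the classical evolution}

For a smooth function $a$ defined near $0\in\mathbb R$, let
$\ord a\in\{0,1,\dots,\infty\}$ be its order of vanishing at $0$. Given a smooth
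function $\rho$, define
\[
 Q(a,b)=a'b'-\xi(ab)''-\rho\,ab .
\]

\begin{lemma}\label{lem:ode}
Let $\xi\ne0$ and $N\ge1$. There is an integer $k\ge2$ with the following
property. If $\phi,\psi,u_0,\dots,u_{N-1}$ are smooth near $0$, with
$\ord\phi=0$ and $\ord\psi=k$, and if
\[
 Q\Big(\sum_{j=0}^{N-1}z^ju_j,\ \phi+z\psi\Big)=0\qquad\text{for all }z,
\]
then $u_0(0)=0$.
\end{lemma}

\begin{proof}
Suppose $a$ and $b$ have finite orders $p$ and $q$, with $p+q\ge2$. Comparing
leading terms shows that $\ord Q(a,b)=p+q-2$, provided that
\[
 c(p,q)=pq-\xi(p+q)(p+q-1)
\]
is nonzero. In particular, since $\xi\ne0$,
\begin{equation}\label{eq:drop}
 \ord Q(a,\phi)=\ord a-2\qquad\text{if }2\le\ord a\le\infty .
\end{equation}
For $\epsilon\in\{0,1\}$ and $j\ge0$ we have
\[
 c(\epsilon+jk,k)/k=\big(j-\xi(j+1)^2\big)k+\epsilon-\xi(j+1)(2\epsilon-1).
\]
This affine function of $k$ is not identically zero: its constant term vanishes
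only if $\epsilon=1$ and $\xi(j+1)=1$, and then its slope is $-1$. So we can
choose $k\ge2$ with $c(\epsilon+jk,k)\ne0$ for $\epsilon\in\{0,1\}$ and
$0\le j<N$.

Put $u_N=0$. The coefficient of $z^{j+1}$ in the hypothesis gives
\[
 Q(u_{j+1},\phi)=-Q(u_j,\psi)\qquad(0\le j<N).
\]
Suppose that $u_0(0)\ne0$. Let $u_l$ be the last $u_j$ of order at most $1$, and
call its order $\epsilon$. Then \eqref{eq:drop} applies to $u_{l+1},\dots,u_N$.
If $\ord u_{l+j}=\epsilon+jk$ and $l+j<N$, our choice of $k$ gives
\[
 \ord u_{l+j+1}=2+\ord Q(u_{l+j},\psi)=\epsilon+(j+1)k .
\]
By induction $u_N$ has finite order, which is absurd.
\end{proof}

\begin{lemma}\label{lem:classical}
Let $(m,\xi)\ne(0,0)$, let $K$ be compact, and let $t\in\T^N(M)$ with $N\geq1$.
If $t[r_h\phi]=t[\phi]$ for all $\phi\in\Sol(M)$ and all $h\in H(M;K^\perp)$,
then $\supp E^{\otimes N}t\subset J(K)^N$.
\end{lemma}

\begin{proof}
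The integral in Lemma~\ref{lem:var} vanishes for every trace-free $h$ supported
in $K^\perp$. So the symmetric part of the tensor in brackets is proportional to
$g_{ab}$ on $K^\perp$. Let $\gamma$ be an affinely parametrised null geodesic
with $\gamma(0)=x\in K^\perp$. Contracting with $\dot\gamma^a\dot\gamma^b$
gives, near $0$,
\begin{equation}\label{eq:null}
 Q(u_\phi\circ\gamma,\ \phi\circ\gamma)=0\qquad\text{for all }\phi\in\Sol(M),
\end{equation}
with $\rho=\xi R_{ab}\dot\gamma^a\dot\gamma^b$. For each $k\ge0$,
Lemma~\ref{lem:order} supplies $\psi_k\in\Sol(M)$ with
$\ord(\psi_k\circ\gamma)=k$. We claim that $u_\phi=0$ on $K^\perp$ for every
$\phi$.

Suppose $\xi\ne0$. If $\phi(x)\ne0$, substitute $\phi+z\psi_k$ in
\eqref{eq:null}, with $k$ from Lemma~\ref{lem:ode}. That lemma gives
$u_\phi(x)=0$. If $\phi(x)=0$, apply this conclusion to $\phi+z\psi_0$ and let
$z\to0$.

Suppose $\xi=0$, so that $m>0$. Now \eqref{eq:null} says that
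$(u_\phi\circ\gamma)'(0)=0$ whenever $(\phi\circ\gamma)'(0)\ne0$. Using
$\phi+z\psi_1$ and letting $z\to0$ removes the proviso. Null vectors span each
tangent space, so $\nabla u_\phi=0$ on $K^\perp$. Hence $m^2u_\phi=Pu_\phi=0$
there.

The claim shows that $\langle t,Ef\otimes\phi^{\otimes(N-1)}\rangle=0$ for all
$f\in\Cc(K^\perp)$ and $\phi\in\Sol(M)$. By polarisation, $E^{\otimes N}t$
vanishes on $K^\perp\times M^{N-1}$. Its symmetry finishes the proof.
\end{proof}

\subsection{Dynamical locality of the two theories}

\begin{theorem}\label{thm:main}
Let $d\geq2$, $m\ge0$ and $\xi\in\mathbb R$. If $(m,\xi)\ne(0,0)$, then the
Klein--Gordon theory $\A$ and the theory of Wick polynomials $\W$ are both
dynamically local. If $m=\xi=0$, neither is.
\end{theorem}

\begin{proof}
Let $(m,\xi)\ne(0,0)$ and $O\in\OO(M)$. The inclusion
$\Bk(M;O)\subset\Bd(M;O)$ follows from Lemma~\ref{lem:fixed} by a partition of
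unity; the details are in Lemma~\ref{lem:easy}. For the converse, it suffices by
\eqref{eq:base} to prove the following statement for each $N$:
\begin{quote}
if $W=\sum_{n=0}^N[t_n]$ lies in $\Bb(M;K)$ for some compact $K\subset O$, then
$W\in\Bk(M;O)$.
\end{quote}
This is trivial for $N=0$, and we proceed by induction. For $N\ge1$,
Lemmas~\ref{lem:top} and~\ref{lem:classical} give
$\supp E^{\otimes N}t_N\subset J(K)^N$. As $O$ is causally convex, it contains
$J^+(K)\cap J^-(K)$. By Lemma~\ref{lem:move} we may therefore take $t_N$ to be
supported in $L^N$ for some compact $L\subset O$. Then $[t_N]$ lies in
$\Bk(M;O)$, and by Lemma~\ref{lem:fixed} it also lies in $\Bb(M;L)$.
Consequently
\[
 W-[t_N]=\sum_{n=0}^{N-1}[t_n]\in\Bb(M;K\cup L).
\]
This element is in $\Bk(M;O)$ by the inductive hypothesis, and hence so is $W$.

Now let $m=\xi=0$, and let $M=\mathbb R\times\mathbb T^{d-1}$ be flat. The
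constant function $1$ equals $Ef$ for some $f\in\Cc(M)$. It solves the field
equation for every metric, so $r_h1=1$ for all $h$. By \eqref{eq:linear},
$\Phi(f)$ belongs to every dynamical algebra. Take a small diamond $O$ and a
test function $f'$ supported in $(\overline O)^\perp$ with
$\int f'\,d\mathrm{vol}=1$. Since $Ef'$ vanishes on $O$, equation
\eqref{eq:comm} shows that $\Phi(f')$ commutes with $\Bk(M;O)$. The same
equation gives $[\Phi(f'),\Phi(f)]=i\mathbf 1$. Thus $\Phi(f)\notin\Bk(M;O)$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
The difference $\phi_h-\phi$ is supported in $J^-(\supp h)$, so
\eqref{eq:green} gives $\phi_h=\phi-E^-(P_h-P)\phi_h$. Adding
$E^+(P_h-P)\phi_h$, which vanishes on $M^-$, produces a $P$-solution. Hence
\[
 r_h\phi=\phi-E(P_h-P)\phi_h .
\]
We use the continuous dependence of solutions on the coefficients of the
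equation: $\phi_{\lambda h}\to\phi$ in $C^\infty(M)$ as $\lambda\to0$. Indeed,
$v=\phi_{\lambda h}-\phi$ vanishes on $M^+$ and satisfies
$P_{\lambda h}v=-(P_{\lambda h}-P)\phi$. The source is supported in $\supp h$
and is $O(\lambda)$ with all its derivatives. The standard energy estimates
\cite[\S7.4]{he} hold uniformly for small $\lambda$, so $v$ and its derivatives
are $O(\lambda)$ on compact sets.

Write $\dot P$ for the derivative of $P_{\lambda h}$ at $\lambda=0$. It follows
that $(r_{\lambda h}\phi-\phi)/\lambda\to-E\dot P\phi$ in $C^\infty(M)$. As $t$
is symmetric and compactly supported, and $E$ is antisymmetric,
\[
 \frac{d}{d\lambda}\,t[r_{\lambda h}\phi]\Big|_{\lambda=0}
 =-N\big\langle t,\,E\dot P\phi\otimes\phi^{\otimes(N-1)}\big\rangle
 =N\int_Mu_\phi\,\dot P\phi\;d\mathrm{vol}.
\]
A trace-free perturbation leaves the volume element unchanged to first order.
The standard variations of $\Box$ and $R$ therefore reduce to
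\[
 \dot P\phi=-\nabla_a(h^{ab}\nabla_b\phi)
 -\xi\phi\,(\nabla_a\nabla_b+R_{ab})h^{ab}.
\]
Integrating by parts gives the stated formula.
\end{proof}

\begin{lemma}\label{lem:order}
For each null geodesic $\gamma$ and each integer $k\ge0$ there is
$\psi\in\Sol(M)$ with $\ord(\psi\circ\gamma)=k$.
\end{lemma}

\begin{proof}
Take a spacelike Cauchy surface $\Sigma$ through $x=\gamma(0)$. Choose
coordinates $y$ centred at $x$ in which $\Sigma$ is $\{y^0=0\}$, the metric at
$x$ is the Minkowski metric, and $\dot\gamma(0)$ is a multiple of
$\partial_0+\partial_1$. The polynomial $p=(y^0+y^1)^k$ has
$\ord(p\circ\gamma)=k$. It is annihilated by the flat wave operator $\Box_0$, so
$Pp=O(|y|^{k-1})$.

Let $\psi\in\Sol(M)$ have the same Cauchy data as $p$ near $x$. Suppose that the
lowest nonzero Taylor term $v_j$ of $\psi-p$ has degree $j\le k$. Then $v_j$ has
zero Cauchy data on $y^0=0$. Also $P(\psi-p)=\Box_0v_j+O(|y|^{j-1})$, which
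forces $\Box_0v_j=0$. So $v_j=0$, a contradiction. Hence $\psi=p+O(|y|^{k+1})$.
\end{proof}

In \cite{ferguson} the next inclusion is quoted from a general result of
\cite{fv1} on additive theories. We prove it directly, using a theorem of Bernal
and S\'anchez \cite[Thm.~1.1, Rem.~4.14]{bs}: in a globally hyperbolic
spacetime, a compact, spacelike, acausal submanifold with boundary, not
necessarily connected, lies in a spacelike Cauchy surface.

\begin{lemma}\label{lem:easy}
For all $m$ and $\xi$, and all $O\in\OO(M)$, we have
$\Bk(M;O)\subset\Bd(M;O)$.
\end{lemma}

\begin{proof}
Let $t$ be a kernel supported in $L^n$, with $L\subset O$ compact and $n\geq1$.
Take $\Sigma$ and $S$ as in \eqref{eq:shadow}. Any $n$ points of $S$ lie in a
multi-diamond based in $O$: surround the distinct points by small disjoint
closed balls in $\Sigma$, and extend their union to a spacelike Cauchy surface
of $M$.

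Thus the open sets $D^n$, for such multi-diamonds $D$, cover the compact set
$S^n$. Fix an auxiliary distance on $M$, and let $U_x$ be the ball of radius
$\delta$ about $x\in S$. By Lebesgue's number lemma, for small $\delta$ each
$U_x$ lies in $O$, and any $n$ of these balls lie in a single $D$.

We have $\supp E^{\otimes n}t\subset J(S)^n$, and $J^+(S)\cap J^-(S)=S$ by
acausality. By Lemma~\ref{lem:move} we may suppose that $t$ is supported in
$C^n$ for a compact $C\subset\bigcup_xU_x$. Choose finitely many
$\theta_\alpha\in\Cc(U_{x_\alpha})$ whose sum is $1$ near $C$. Then $t$ is the
sum of the symmetrisations of
$(\theta_{\alpha_1}\otimes\cdots\otimes\theta_{\alpha_n})\,t$. Each of these is
a kernel supported in $K^n$, where $K=\bigcup_j\supp\theta_{\alpha_j}$ belongs
to $\K(M;O)$. Lemma~\ref{lem:fixed} now gives $[t]\in\Bd(M;O)$.
\end{proof}

\end{document}
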